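\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conject}[thm]{Conjecture}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A short proof of a bound on touching pairs\\ of planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\"orgyi, Hujter and Kisfaludi-Bak proved that $n$ Jordan arcs, any two of which have exactly one common point, determine $O(t^2n)$ touchings if their endpoints lie in $t$ faces of the arrangement. We give a short proof of this theorem, with the explicit bound $18t^2n$. The structure theory of quasi-grids is replaced by one parity argument, which shows that three suitably placed touchings force a fourth.
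\end{abstract}

\noindent\textbf{Keywords:} Touching curves, Pseudo-segments, Parity of crossings

\section{Introduction}

Counting touchings among curves is a close relative of counting incidences. The configurations with many point--line incidences give $n$ arcs that pairwise meet at most once and have $\Omega(n^{4/3})$ touchings (see \cite{AK26}). Far fewer touchings are expected when every two curves are required to meet.

In this paper a family of curves is a finite set of Jordan arcs in general position: no point belongs to three of them, and no endpoint of one lies on another. (Common endpoints would be harmless, since a slight shortening removes them.) Two curves \emph{cross} at an isolated common point if their four branches alternate around it, and they \emph{touch} otherwise. An \emph{intersecting family of pseudo-segments} is a family in which any two curves have exactly one common point.

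For pairwise intersecting pseudo-circles, Agarwal et al.~\cite{lenses} proved that the number of touchings is linear, and Ackerman et al.~\cite{digons} obtained the bound $2n-2$. The corresponding statement for arcs is a conjecture of Pach (see \cite{GHK}).

\begin{conject}\label{conj}
An intersecting family of $n$ pseudo-segments has $O(n)$ touchings.
\end{conject}

Gy\"orgyi, Hujter and Kisfaludi-Bak \cite{GHK} confirmed this when the endpoints lie in a bounded number of faces. Ackerman and Keszegh proved it for $x$-monotone curves \cite{AK24}, and gave the bound $O(n^{3/2})$ in general \cite{AK26}. For bi-infinite curves, Fuladi and Saghafian \cite{FS} showed that the maximum is exactly $n$ when $n\ge3$.

A family is called \emph{grounded} if its curves start on a closed Jordan curve, the \emph{ground}, and otherwise lie outside it. It is \emph{double-grounded} if its curves join two disjoint closed Jordan curves and otherwise avoid them.

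\subsection{Our contribution}

Given an intersecting family of pseudo-segments $\cC$, remove from each curve its two \emph{end sections}, which lead from an endpoint to the nearest intersection. What remains is a plane graph on the intersection points. Write $t_\cC$ for the number of its faces in which some curve ends. We give a new proof of the main theorem of \cite{GHK}, in the following form.

\begin{thm}\label{thm:main}
An intersecting family $\cC$ of $n$ pseudo-segments has at most $18t_\cC^2n$ touchings.
\end{thm}

The same count yields the other two results of \cite{GHK}.

\begin{coroll}\label{cor:double}
If $\cC$ is also double-grounded, then it has at most $36n$ touchings.
\end{coroll}

\begin{thm}\label{thm:grounded}
If $\cC$ is also grounded, then it has at most $36t_\cC n$ touchings.
\end{thm}

The idea is as follows. Sort the curves into classes by the faces in which they start and end. Suppose that $a$ touches $b$, that $a$ goes on to touch a curve $b'$ of the class of $b$, and that $b$ goes on to touch a curve $a'$ of the class of $a$. We may regard $a\cup a'$ and $b\cup b'$ as closed curves, so they cross an even number of times. With the right choice of directions they cannot cross at the ends, and therefore $a'$ touches $b'$. If there were many choices for $a'$, then many curves of one class would touch both $b$ and $b'$, and planarity forbids this.

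The classes and the final contradiction come from \cite{GHK}, where Lemma~13 plays the role of our Lemma~\ref{lem:eight}. Our Lemma~\ref{lem:halves} is the first step in the proof of their Lemma~7, and it also appears in \cite[Section~3]{AK26}. Closing up curves in order to compare parities is a familiar device; see for instance \cite{SZ}, where the two families end in disjoint regions. The configuration $b',a,b,a'$ occurs in \cite[Section~4]{AK26} for bi-infinite $x$-monotone curves, where $a'$ and $b'$ cannot meet at all.

The new step is Lemma~\ref{lem:four}, which makes the parity argument work however the end faces coincide. With it we no longer need the quasi-grids of \cite{GHK}, the induction that finds them, the separate treatment of curves with both ends in one face, or the case analysis of a curve touching a quasi-grid. We use only the Jordan curve theorem and three standard facts:
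\begin{itemize}
\item a homeomorphism of the plane makes any given plane graph polygonal;
\item every face of a 2-connected plane graph is bounded by a cycle;
\item two closed polygonal curves with finitely many common points, none of which is a multiple point of either curve, cross an even number of times.
\end{itemize}

\section{Proof of the main theorem}

We derive the theorem from a key lemma. Its proof refers ahead to two lemmas of Section~\ref{sec:touch}.

Let $t=t_\cC$, and assume that $n\ge2$ and that the curves are polygonal. Choose a small circular disk in each of the $t$ faces. The end sections are disjoint slits in these faces, and such slits do not disconnect a face. We can therefore prolong them one at a time, without new intersections, into the interior of the disk of their face. Afterwards we cut each of them at its first point on that disk. The touchings are unchanged, and we may assume from now on:
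\begin{itemize}
\item[$(*)$] The $2n$ endpoints are distinct points on the boundaries of $t$ disjoint closed disks, and the curves have no other points in these disks.
\end{itemize}

We consider each curve with both of its directions, so there are $2n$ directed curves. The \emph{class} of a directed curve is the ordered pair of disks where it starts and ends. We write $a\bowtie b$ if the directed curves $a$ and $b$ touch and, near the touching point, each lies on the left of the other. This relation is symmetric, and two touching curves can be directed in exactly one way so that it holds.

We say that $b'$ \emph{follows $b$ on $a$} if $b$ and $b'$ have the same class, $a\bowtie b$, $a\bowtie b'$, and $a$ meets $b$ before it meets $b'$.

\begin{lemma}\label{lem:key}
If $a\bowtie b$, then no curve follows $b$ on $a$, or at most eight curves follow $a$ on $b$.
\end{lemma}

\begin{proof}
Suppose that $b'$ follows $b$ on $a$, and that nine curves follow $a$ on $b$. At most one of the nine is $b'$ or its reverse; let $a_1,\dots,a_8$ be eight others. By Lemma~\ref{lem:four}, $b'$ touches each $a_i$. Thus $b'$ touches all of $a,a_1,\dots,a_8$. These nine curves form a fan on $b$ (Definition~\ref{def:fan}), which contradicts Lemma~\ref{lem:eight}.
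\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\le t^2$ be the number of classes that occur. For every directed curve $g$ and every class, consider the touchings $g\bowtie c$ with $c$ in that class. Mark the last nine of them along $g$, or all of them if there are fewer. By Lemma~\ref{lem:key}, every touching gets marked. Hence there are at most $2n\cdot s\cdot 9=18sn$ touchings.
\end{proof}

A ground avoids the plane graph of the original family, so it lies in one face. Thus $s\le2$ for double-grounded families and $s\le2t$ for grounded ones, which gives Corollary~\ref{cor:double} and Theorem~\ref{thm:grounded}.

\section{Fans and their halves}

\subsection{Notations and definitions}

If $a\bowtie b$, then the touching point $P$ cuts $a$ into a \emph{first half} $a^-$ and a \emph{second half} $a^+$, both containing $P$. It cuts $b$ in the same way. The endpoint of a half other than $P$ is its \emph{tip}.

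The left side of a directed curve at a point is the sector that runs counterclockwise from the outgoing branch to the incoming one. So $a\bowtie b$ says that the counterclockwise order of the halves around $P$ is
\begin{equation}\label{eq:order}
a^-,\ a^+,\ b^-,\ b^+ .
\end{equation}

\begin{defn}[Fan]\label{def:fan}
A \emph{fan} on a directed curve $g$ is a set of directed curves $c$, all of the same class, with $g\bowtie c$. The halves of its members are taken with respect to their touching points with $g$.
\end{defn}

\subsection{Finding disjoint halves in a fan}

\begin{lemma}\label{lem:halves}
The first halves of the members of a fan are pairwise disjoint, and so are the second halves.
\end{lemma}

\begin{proof}
Let $c$ and $d$ belong to a fan on $g$, with touching points $P$ and $Q$, where $P$ comes first on $g$. Suppose that $c^-$ and $d^-$ meet at $X$. Let $J$ be the closed curve that runs from $X$ to $P$ along $c$, then to $Q$ along $g$, and then backwards along $d$ to $X$ (Figure~\ref{fig}, left). The only intersections among $c,d,g$ are $P,Q,X$. Hence $J$ is a Jordan curve, $c^+$ meets it only at $P$, and $d^+$ meets it only at $Q$.

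At $P$, the left side of $J$ runs counterclockwise from the outgoing branch of $g$ to $c^-$, so by \eqref{eq:order} it does not contain $c^+$. At $Q$, it runs counterclockwise from $d^-$ to the incoming branch of $g$, so it contains $d^+$. Thus $J$ separates the tips of $c^+$ and $d^+$. But these tips lie on the same disk, and this disk avoids $J$, a contradiction.

For the second halves, reverse all curves and reflect the plane. This preserves $\bowtie$, takes fans to fans, and exchanges first and second halves.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\fill[gray!25] (4.5,2) .. controls (2.5,1.8) and (2.5,0) .. (1.5,0)
  -- (4,0) .. controls (5.2,0) and (5.8,1.2) .. (4.5,2);
\draw[->,thick] (0.2,0) -- (5.8,0) node[below] {$g$};
\draw[->] (4.5,2) .. controls (2.5,1.8) and (2.5,0) .. (1.5,0)
  .. controls (1.1,0) and (0.9,0.2) .. (0.8,0.5) node[above] {$c^+$};
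\draw[->] (4.5,2) .. controls (5.8,1.2) and (5.2,0) .. (4,0)
  .. controls (3.7,0) and (3.5,0.2) .. (3.4,0.5) node[above] {$d^+$};
\node at (2.4,1.4) {$c^-$};
\node at (5.7,1.3) {$d^-$};
\fill (1.5,0) circle (2pt) node[below] {$P$};
\fill (4,0) circle (2pt) node[below] {$Q$};
\fill (4.5,2) circle (2pt) node[above] {$X$};
\end{tikzpicture}
\hfill
\begin{tikzpicture}[scale=0.78,font=\small]
\draw[->,thick] plot[domain=-4:4,smooth] (\x,{-0.12*(\x)*(\x)});
\draw[<-,thick] plot[domain=-4:4,smooth] (\x,{0.12*(\x)*(\x)});
\draw[<-] plot[domain=2.35:3.8,smooth]
  (\x,{-0.12*(\x)*(\x)+1.2*(\x-3)*(\x-3)});
\draw[->] plot[domain=-3.8:-2.35,smooth]
  (\x,{0.12*(\x)*(\x)-1.2*(\x+3)*(\x+3)});
\node at (-4.4,-1.9) {$a^-$}; \node at (4.5,-1.9) {$a^+$};
\node at (4.5,1.9) {$b^-$};   \node at (-4.4,1.9) {$b^+$};
\node at (4.15,-0.8) {$b'$};  \node at (-4.15,0.8) {$a'$};
\node at (1.8,0) {$S$};       \node at (-1.8,0) {$S'$};
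\fill (0,0) circle (2pt) node[above] {$P$};
\fill (3,-1.08) circle (2pt) node[below left] {$Q$};
\fill (-3,1.08) circle (2pt) node[above right] {$R$};
\end{tikzpicture}
\caption{Left: the curve $J$ of Lemma~\ref{lem:halves}. Right: the three given touchings of Lemma~\ref{lem:four}; only short pieces of $a'$ and $b'$ are drawn.}\label{fig}
\end{figure}

\section{Touching fans with other curves}\label{sec:touch}

\begin{lemma}\label{lem:eight}
A curve $h\in\cC$ other than $g$ touches at most eight members of a fan on $g$.
\end{lemma}

\begin{proof}
Otherwise $h$ touches five members in their first halves, or five in their second halves. The tips of these five halves lie on one disk. Extend the halves by radii to its center $O$. By Lemma~\ref{lem:halves} we obtain five \emph{spokes} from $O$ to $g$, disjoint apart from $O$. Together with the four arcs of $g$ between consecutive touching points, they form a 2-connected plane graph. A cycle has at most two edges at $O$, so each face has at most two spokes on its boundary.

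The curve $h$ avoids the vertices of this graph, crosses no spoke, and meets $g$ only once. It therefore visits at most two faces and touches at most four spokes, a contradiction.
\end{proof}

It remains to prove that three touchings force a fourth.

\begin{lemma}\label{lem:four}
Suppose that $b'$ follows $b$ on $a$, that $a'$ follows $a$ on $b$, and that $a'$ and $b'$ are distinct as undirected curves. Then $a'$ touches $b'$.
\end{lemma}

\begin{proof}
Let $P=a\cap b$, $Q=a\cap b'$ and $R=a'\cap b$ (Figure~\ref{fig}, right). Cut $a$ and $b$ into halves at $P$, cut $b'$ at $Q$, and cut $a'$ at $R$. Join the starting points of $a$ and $a'$ by a chord of their common disk, and do the same with their terminal points. With $a$ and $a'$, these chords form a closed curve $\alpha$. Form $\beta$ from $b$ and $b'$ in the same way.

We claim that the chords of $\alpha$ are disjoint from those of $\beta$. Let $\varepsilon,\delta\in\{-,+\}$, and suppose that the chord between the tips of $a^\varepsilon$ and $a'^{\varepsilon}$ lies in the same disk $D$ as the chord between the tips of $b^\delta$ and $b'^{\delta}$. Let $e$ be the chord between the tips of $a^\varepsilon$ and $b^\delta$, and consider the Jordan curve
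\[J=a^\varepsilon\cup b^\delta\cup e .\]
Near $P$, let $S$ be the sector between $a^+$ and $b^-$, and let $S'$ be the sector between $b^+$ and $a^-$. By \eqref{eq:order}, in turning counterclockwise from $S$ to $S'$ we pass only $b^-$ and $b^+$, exactly one of which belongs to $J$. So $S$ and $S'$ are on different sides of $J$.

Start in $S$ and walk closely along the left side of $a^+$ until you reach $b'^{\delta}$ near $Q$; this is possible because $a\bowtie b'$. Then continue along $b'^{\delta}$ to its tip. The first part of this walk avoids $a$, $b$ and the disks. The second part avoids $a$ because $a\cap b'=Q$, it avoids $b^\delta$ by Lemma~\ref{lem:halves}, and it avoids $e$ by $(*)$. Hence the tip of $b'^{\delta}$ is on the same side of $J$ as $S$. Exchanging the roles of $a$ and $b$, we see that the tip of $a'^{\varepsilon}$ is on the same side as $S'$.

Since $J\cap D=e$, these two tips lie in different components of $D\setminus e$. Our two chords thus leave different endpoints of $e$ towards opposite sides of $e$, which proves the claim.

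Consequently, the only common points of $\alpha$ and $\beta$ are $P$, $Q$, $R$ and $a'\cap b'$. By general position, none of them is a multiple point of $\alpha$ or $\beta$. The first three are touchings and the number of crossings is even, so the fourth is a touching as well.
\end{proof}

\end{document}
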